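\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tor}{\mathrm{tor}}
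\newcommand{\scal}{\mathrm{scal}}

\title[Unconditional cancellation]{Unconditional cancellation for the diffeomorphism action on positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an orientation-preserving diffeomorphism of a closed $1$-connected $4$-manifold $M$, and let $N$ be a closed manifold of positive dimension. We prove that $f\times\id_N$ acts on the space $\Riem^+(M\times N)$ of positive scalar curvature metrics by a map homotopic to the identity. Ebert proved this under two conditions on $f$, and we remove both.

When $\dim(M)\geq5$ and $\dim(M\times N)\geq6$, we obtain the same conclusion if $M$ is not spin, or if the mapping torus of $f$ has vanishing $\alpha$-invariant. In particular, an orientation-preserving diffeomorphism of a $1$-connected psc manifold of dimension at least $6$ acts trivially up to homotopy if and only if its mapping torus has a psc metric. The main geometric step identifies the metric produced by Gromov--Lawson surgery along the handles of a disc bundle.
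\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The diffeomorphism group of a closed manifold $M$ acts by pullback on the space $\Riem^+(M)$ of metrics of positive scalar curvature (psc). In dimension $4$, this action can be nontrivial for reasons that are invisible to homotopy theory. Ruberman \cite{Ruberman} found diffeomorphisms of $1$-connected $4$-manifolds which are pseudoisotopic to the identity and move a psc metric through infinitely many path components. Recently, Kang, Park and Taniguchi \cite{KPT} showed that $\Diff^+(S^4)$ acts nontrivially on $\pi_0(\Riem^+(S^4))$.

Such effects tend to disappear after multiplication with another manifold. The main result of \cite{Ebert} makes this precise. We write $T(f)$ for the mapping torus of $f$, and $I_M$ for the intersection form on $H^2(M;\bR)$.

\begin{thm}[Ebert]\label{thm:ebert}
Let $M$ be a closed $1$-connected $4$-manifold, let $f\in\Diff^+(M)$, and let $N$ be a closed connected manifold of dimension $n\geq1$. Then the self-map $(f\times\id_N)^*$ of $\Riem^+(M\times N)$ is homotopic to the identity, provided that
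\begin{enumerate}
\item[(a)] $[T(f)]=0\in\Omega_5^\SO\cong\bZ/2$ (this is automatic if $M$ is spin), and
\item[(b)] if $n=1$, then $H^2(f;\bR)$ lies in the identity component of $\mathrm{Aut}(I_M)$.
\end{enumerate}
\end{thm}

The proof rests on theorems of Frenck \cite{Frenck} and Bantje \cite{Bantje}, by which the action factors through a cobordism group. Conditions (a) and (b) make the class of $f$ in that group vanish. They fail for very simple maps, such as complex conjugation on $\cp^2$ or the flip of $S^2\times S^2$. Our first result is that neither condition is needed.

\begin{MainThm}\label{thm:A}
Let $M$ be a closed $1$-connected smooth $4$-manifold and let $N$ be a closed connected manifold of positive dimension. Then for every $f\in\Diff^+(M)$, the map
\[
(f\times\id_N)^*:\Riem^+(M\times N)\to\Riem^+(M\times N)
\]
is homotopic to the identity.
\end{MainThm}

Let $\nu_N:\Riem^+(M)\to\Riem^+(M\times N)$ be the map, defined up to homotopy, which takes the product with a sufficiently large metric on $N$. By Theorem \ref{thm:A}, $\nu_N$ sends each $\Diff^+(M)$-orbit into a single path component. In all cases not covered by Theorem \ref{thm:ebert}, $f$ acts nontrivially on cohomology, so $f\times\id_N$ is not even homotopic to the identity.

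\begin{rem}
The hypothesis $\dim(N)>0$ is necessary, by the examples above. It is also necessary that $f$ preserves the orientation. The index difference with the product of the round metrics is a nonzero map $\pi_0(\Riem^+(S^4\times S^3))\to\KO_8=\bZ$ \cite{BERW}, and a reflection of $S^4$ changes its sign.
\end{rem}

Let us turn to higher dimensions. If $M^d$ is $1$-connected and spin, then $T(f)$ has two spin structures extending that of the fibre, and Hitchin \cite{Hitchin} observed that $\alpha(T(f))\in\KO_{d+1}$ is an obstruction to $f$ acting trivially on $\Riem^+(M)$. One may read Theorem \ref{thm:A} as a reflection of $\KO_5=0$, because there is no further obstruction.

\begin{MainThm}\label{thm:B}
Let $M^d$ be closed and $1$-connected, and let $N^n$ be closed and connected, with $d\geq5$, $n\geq0$ and $d+n\geq6$. Let $f\in\Diff^+(M)$. If $M$ is spin, assume that $\alpha(T(f))=0$ for one of the two spin structures. Then $(f\times\id_N)^*:\Riem^+(M\times N)\to\Riem^+(M\times N)$ is homotopic to the identity.
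\end{MainThm}

\begin{MainCor}\label{cor:C}
Let $M$ be a closed $1$-connected manifold of dimension $d\geq6$ which admits a psc metric. For $f\in\Diff^+(M)$, the following are equivalent.
\begin{enumerate}
\item $f^*:\Riem^+(M)\to\Riem^+(M)$ is homotopic to the identity.
\item $f^*$ preserves some path component of $\Riem^+(M)$.
\item $T(f)$ admits a psc metric.
\item $M$ is not spin, or $M$ is spin and $\alpha(T(f))=0$.
\end{enumerate}
Hence the image of $\pi_0(\Diff^+(M))\to\pi_0(\hAut(\Riem^+(M)))$ is trivial if $M$ is not spin, and isomorphic to a subgroup of $\KO_{d+1}$ if $M$ is spin.
\end{MainCor}

Frenck \cite{Frenck} proved that $f^*\simeq\id$ when $T(f)$ is nullbordant. He also proved the equivalence of (1) and (2) for spin manifolds of dimension $7$, and for nullbordant $M$ he showed that it suffices to test one distinguished component \cite{FrenckH}. In general, there remained a gap between the sufficient condition $[T(f)]=0$ and the necessary condition that $[T(f)]$ has a psc representative. Whether either condition is sharp is raised as an open question in \cite[\S3.1]{Ebert}. Corollary \ref{cor:C} shows that for $1$-connected manifolds the second one is. We do not treat the case $(d,n)=(5,0)$, in which Frenck's theorem is not available.

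Our last result concerns families. Let $\Diff(M,D)$ be the group of diffeomorphisms that are the identity near a disc $D^4\subset M$. Following Auckly and Ruberman \cite{AR}, call $x\in\pi_j(\Diff(M,D))$ \emph{stably trivial} if it maps to zero in $\pi_j(\Diff(M\sharp k(S^2\times S^2)))$ for some $k$.

\begin{MainThm}\label{thm:D}
Let $M$ be a closed connected $4$-manifold, with any fundamental group, and let $N$ be closed, connected and of positive dimension. For $j\geq1$ and $g\in\Riem^+(M\times N)$, the map $\pi_j(\Diff(M,D))\to\pi_j(\Riem^+(M\times N),g)$ induced by $f\mapsto(f\times\id_N)^*g$ annihilates every stably trivial class.
\end{MainThm}

An infinite rank subgroup of the exotic families of Auckly and Ruberman is stably trivial \cite[Corollary 1.4]{AR}. For these families, Theorem \ref{thm:D} improves the rational vanishing result of \cite{Ebert} to an integral one.

\subsection*{Outline and relation to earlier work}
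In \S\ref{sec:surgery}, we show that Gromov--Lawson surgery along the handles of a disc bundle of rank at least $3$ produces the evident metric on the sphere bundle. This complements the surgery theorem of Korda\ss{} \cite{Kordass} for nontrivial normal bundles. The use of boundaries of thin neighbourhoods goes back to Gromov--Lawson \cite{GL} and Carr \cite{Carr}.

In \S\ref{sec:stab}, we deduce that connected sum with an $S^2$-bundle over $S^2$ induces an \emph{equivariant} equivalence of psc spaces, once we have multiplied by $N$. In \S\ref{sec:proofA}, we use symmetries of the new summand to correct $f$ so that (a) and (b) hold. Thus Theorem \ref{thm:ebert} is an input to Theorem \ref{thm:A}.

Theorem \ref{thm:B} is proved in \S\ref{sec:high}. The idea of splitting generators of cobordism groups into two pieces with isotopic boundary metrics is due to Ebert and Wiemeler \cite{EW}, who used it to compare the homotopy types of psc spaces. We apply it one dimension higher, to Frenck's action. For this, the boundary metrics must be the ones produced by surgery, which is what \S\ref{sec:surgery} provides. We also have to split $\cp^2\times\cp^2$, the case left open in \cite{EW}.

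\section{Surgery along submanifolds}\label{sec:surgery}

\subsection{The surgery map}
For a compact manifold $A$, let $\Riem^+(A)$ be the space of psc metrics that are cylindrical near $\partial A$, and let $\Riem^+(A)_h$ be the subspace with boundary value $h$. We write $a\sim a'$ if $a$ and $a'$ lie in the same path component of $\Riem^+(A)_h$. When a metric is rescaled, the collar is tacitly reparametrized. Zig-zags are read in the category of spaces with weak equivalences inverted. For closed $A$, the space $\Riem^+(A)$ has the homotopy type of a CW complex, so nothing is lost.

Let $g_{S^k}$ be the unit round metric. Fix torpedo metrics $g^q_\tor=d\rho^2+w(\rho)^2g_{S^{q-1}}$ on $D^q$, with $w$ concave and equal to $1$ near the boundary. They have $\scal\geq0$, and $\scal>0$ if $q\geq3$. For a psc metric $a$ on $A$, we write $\mu_a$ for the gluing map $c\mapsto c\cup a$.

\begin{thm}[Chernysh; see {\cite[Theorems 1.1 and 1.2]{EF}}, {\cite[Theorem 2.3.1]{BERW}}]\label{thm:chernysh}\leavevmode
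\begin{enumerate}
\item The restriction map $\Riem^+(A)\to\Riem^+(\partial A)$ is a Serre fibration.
\item Let $K$ be closed, let $q\geq3$, and let $A=C\cup(K\times D^q)$, with $K\times D^q$ in the interior. If $a=g_K\oplus g_\tor^q$ is psc, then $\mu_a:\Riem^+(C)_{h\amalg\partial a}\to\Riem^+(A)_h$ is a weak equivalence for each $h$.
\end{enumerate}
\end{thm}

A \emph{surgery datum} of index $k\geq0$ and coindex $q$ is a codimension $0$ embedding $\varphi:S^{k-1}\times D^q\to\mathrm{int}(A)$. \emph{We always require $q\geq3$.} Let $C$ be the complement of the image, and let $A_\varphi=C\cup(D^k\times S^{q-1})$. Gluing in $g_{S^{k-1}}\oplus g_\tor^q$ and $g_\tor^k\oplus g_{S^{q-1}}$ defines the \emph{surgery map}
\begin{equation}\label{eq:zigzag}
\cS_\varphi:\ \Riem^+(A)_h\xleftarrow{\ \simeq\ }\Riem^+(C)_{h\amalg(g_{S^{k-1}}\oplus g_{S^{q-1}})}\longrightarrow\Riem^+(A_\varphi)_h.
\end{equation}
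It is a weak equivalence if $k\geq3$. For $k=0$, it adds a round sphere.

A \emph{chain} $H$ from $A$ to $A'$ is a finite sequence of such surgeries and of diffeomorphisms relative to the boundary. Its trace is a cobordism with a handle decomposition, and we let $\cS_H$ be the composite of the induced maps. We write $a\xrightarrow{H}a'$ if $a$ and $a'$ have the same boundary value and $\cS_H$ takes the component of $a$ to that of $a'$.

Call $\tau\in\Riem^+(D^q)$, $q\geq3$, a \emph{cap} if it lies in the path component of $g_\tor^q$. Here the boundary value is allowed to vary. Every psc metric $d\rho^2+w^2g_{S^{q-1}}$ in $\Riem^+(D^q)$ with concave $w$ is a cap. Indeed, for concave $w$, positivity of $\scal$ amounts to $w'''(0)<0$, and we can interpolate linearly after adjusting the lengths of the cylindrical ends. The same interpolation connects $g_\tor^q\cup g^q_\tor$ to the round metric.

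\begin{lem}\label{lem:formal}\leavevmode
\begin{enumerate}
\item If $a\xrightarrow{H}a'$, then $\cS_H\circ\mu_a\simeq\mu_{a'}$, for any manifold glued to $\partial A$. In particular $c\cup a\xrightarrow{H}c\cup a'$.
\item Let $a_u$ and $a'_u$, $u\in[0,1]$, be paths of psc metrics with $\partial a_u=\partial a'_u$. If $a_0\xrightarrow{H}a_0'$, then $a_1\xrightarrow{H}a_1'$.
\item If $\tau$ is a cap with boundary value $\sigma$, the evident surgery from $S^{k-1}\times D^q$ to $D^k\times S^{q-1}$ takes $g_{S^{k-1}}\oplus\tau$ to $g_\tor^k\oplus\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider one surgery. For (1), deform $a$ relative to the boundary until it is standard on $\varphi$; then the claim holds by definition. For (2), let $h$ vary in \eqref{eq:zigzag}. By Theorem \ref{thm:chernysh}(1), we get maps of fibrations over $\Riem^+(\partial A)$, and on $\pi_0$ of the fibres these commute with fibre transport. Claim (3) is the definition when $\tau=g_\tor^q$. It follows in general from (2), because $g_{S^{k-1}}$ and $g^k_\tor$ have $\scal\geq0$.
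\end{proof}

\subsection{Thin hypersurfaces}
Let $\pi:E\to B$ be a Euclidean vector bundle of rank $r\geq3$ over a compact manifold. Assume that $B$ is closed or that $E=B\times\bR^r$. Let $G$ be a Riemannian metric on the total space $E$, cylindrical near $E|_{\partial B}$. A \emph{profile} is a smooth function $\phi:B\to[0,\infty)$ which vanishes near $\partial B$ and has $1$ as a regular value. Put
\[
Z_\epsilon(\phi):=\{v\in E:\ |v|^2=\epsilon^2(1-\phi(\pi(v)))\}.
\]
This is the boundary of the disc bundle over $\{\phi\leq1\}$, with its corners rounded and the part over $\partial B$ left out.

\begin{lem}\label{lem:thin}
For sufficiently small $\epsilon$, the metric that $G$ induces on $Z_\epsilon(\phi)$ is psc. This holds uniformly for compact families of pairs $(G,\phi)$.
\end{lem}

\begin{proof}
The hypersurface $Z=Z_\epsilon(\phi)$ is the zero set of $F=|v|^2+\epsilon^2(\phi\circ\pi-1)$. On $Z$ we have $|v|\leq\epsilon$, and hence $0<|\nabla F|\leq C\epsilon$.

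Along the zero section, the Hessian of $|v|^2$ is positive semidefinite of rank $r$. Its restriction to any hyperplane is positive semidefinite of rank at least $r-1\geq2$. By compactness, the second elementary symmetric function $\sigma_2$ of the eigenvalues of this restriction is at least $2c$, for some $c>0$. By continuity, $\sigma_2(\nabla^2F|_{TZ})\geq c$ for small $\epsilon$. If $\nu$ is the unit normal, the Gauss equation gives
\[
\scal_Z=\scal_G-2\mathrm{Ric}_G(\nu,\nu)+\frac{2\sigma_2(\nabla^2F|_{TZ})}{|\nabla F|^2}\geq-C'+\frac{2c}{C^2\epsilon^2}.
\]
All constants are uniform in compact families.
\end{proof}

\subsection{Thickened handle decompositions}
Choose a handle decomposition $B_0\subset B_1\subset\dots\subset B_l=B$ relative to $\partial B$. So $B_0$ is a collar, and $B_i$ is obtained from $B_{i-1}$ by attaching one handle. Taking disc bundles turns a $k$-handle of $B$ into a $k$-handle of $D(E)$, of coindex $\dim(B)-k+r\geq3$. We obtain a chain $H$ from $D(E|_{\partial B})$ to $S(E)$ with trace $D(E)$.

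\begin{prop}\label{prop:key}\leavevmode
\begin{enumerate}
\item Let $B$ be closed and let $G$ be any metric on $E$. For small $\epsilon$, the chain $H$ takes the empty metric to the metric induced by $G$ on $\{|v|=\epsilon\}$.
\item Let $E=B\times\bR^r$, let $g_B$ be cylindrical near $\partial B$, and let $\tau$ be a cap on $D^r$ with boundary value $\sigma$. If $g_{\partial B}\oplus\tau$ and $g_B\oplus\sigma$ are psc, then
\[
g_{\partial B}\oplus\tau\ \xrightarrow{H}\ g_B\oplus\sigma.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In case (2), put $G=g_B\oplus dv^2$. Consider the pairs $(G',\phi)$, where $G'$ is a metric on $E$ that agrees with $G$ near $E|_{\partial B}$, and $\phi$ is a profile with $\{\phi\leq1\}=B_i$. They form a convex set, and a path of such pairs gives an isotopy of hypersurfaces in $E$. By Lemma \ref{lem:thin}, any two pairs therefore induce isotopic psc metrics once $\epsilon$ is small. The same is true if $B_i$ is moved by an isotopy in the interior of $B$. We only use finitely many pairs and paths, and we fix an $\epsilon\leq1$ that works for all of them. Let $z_i$ be the resulting isotopy class. We claim that the $i$th surgery takes $z_{i-1}$ to $z_i$.

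Let the $i$th handle have index $k$, and put $j=\dim(B)-k$ and $q=j+r$. Choose a tubular neighbourhood $D^k\times D^j\subset B_i$ of its cocore. Extend it to $U=D^k\times2D^j\subset\mathrm{int}(B)$ with $U\cap B_i=D^k\times D^j$, and let $y$ be the coordinate on $2D^j$. Trivialize $E|_U$. Choose the pair $(G',\phi')$ for $B_i$ so that over $U$,
\[
G'=g_\tor^k\oplus dy^2\oplus dv^2,\qquad\phi'=|y|^2.
\]
Let $s\in[-s_0,0]$ be the arclength coordinate on the cylindrical end of $g_\tor^k$. Choose a smooth convex function $\chi(s)\geq0$ which vanishes near $0$ and has $\chi(-s_0)>1$. Extend it over the rest of $D^k$ with values greater than $1$. (If $k=0$, take $\chi=2$.) Let $\phi\geq\phi'$ be equal to $\phi'+\chi$ on $D^k\times\frac32D^j$, and equal to $\phi'$ outside $U$. Then $\phi$ is a profile. The set $\{\phi\leq1\}$ is $B_i$ with a neighbourhood of the cocore removed, so it is isotopic to $B_{i-1}$.

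The hypersurfaces $Z_\epsilon(\phi)$ and $Z_\epsilon(\phi')$ agree outside $\pi^{-1}(U)$. Over $U$, they are $S^{k-1}\times\Sigma_\epsilon$ and $D^k\times\partial\Sigma_\epsilon$, where
\[
\Sigma_\lambda:=\{(s,y,v):\ \chi(s)+|y|^2+\lambda^{-2}|v|^2=1\}\subset[-s_0,0]\times\bR^q
\]
is a $q$-disc. The induced metrics are $g_{S^{k-1}}\oplus\tau_\epsilon$ and $g_\tor^k\oplus\partial\tau_\epsilon$, where $\tau_\lambda$ is induced on $\Sigma_\lambda$ by the Euclidean metric.

Now $\Sigma_\lambda$ is a regular level set of a convex function whose Hessian has rank at least $q$. Its second fundamental form is thus semidefinite of rank at least $q-1\geq2$, and $\tau_\lambda$ is psc for every $\lambda>0$. Moreover, $\tau_1$ is rotationally symmetric with concave warping function. Hence $\tau_\epsilon$ is a cap, and the claim follows from Lemma \ref{lem:formal}(3) and (1). (If $k=0$, we have added an ellipsoid, which is isotopic to a round sphere through ellipsoids.) The region between the two hypersurfaces is the thickened handle, and all identifications came from isotopies in $E$. So these surgeries do form the chain $H$.

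For $B_l=B$, we may use the pair $(G,0)$. This proves (1).

In case (2), use $G$ and a convex function $\chi$ of the collar coordinate for $B_0$. We get $g_{\partial B}\oplus\tau'\xrightarrow{H}g_B\oplus\partial\tau'$ for one particular cap $\tau'$. To pass to $\tau$, first scale $g_B$ up by a large factor, then move $\tau'$ to $\tau$ along a path of caps, and finally scale $g_B$ back. Caps and their boundary values are psc, so both metrics remain psc throughout. Now apply Lemma \ref{lem:formal}(2).
\end{proof}

\subsection{Connection metrics}
Let $\omega$ be a connection on a principal bundle over $(V,g)$, whose compact structure group acts isometrically on $(Q,g_Q)$. The connection metric on the associated bundle satisfies
\begin{equation}\label{eq:oneill}
\scal(g\oplus_\omega\delta^2g_Q)=\scal(g)+\delta^{-2}\scal(g_Q)-\delta^2|A|^2.
\end{equation}
Here $|A|^2$ is independent of $\delta$: it is a sum of squared $g_Q$-lengths of Killing fields determined by the curvature of $\omega$ \cite[\S3.2]{EW}. For small $\delta$, the metric is therefore psc if $\scal(g_Q)>0$, and also if $\scal(g_Q)\geq0$ and $\scal(g)>0$. This holds uniformly in compact families. Taking $G=g\oplus_\omega dv^2$ in Proposition \ref{prop:key}(1), we see that $H$ produces the connection metric with small round fibres.

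We shall need one example twice. Let $L=S^3\times_{U(1)}D^2\to S^2$ be the Hopf disc bundle, let $\omega$ be its standard connection, and let $g_0$ be the round metric of radius $\frac12$ on $S^2$. For small $\delta$, the metric
\begin{equation}\label{eq:ell}
\ell:=g_0\oplus_\omega\delta^2g_\tor^2
\end{equation}
on $L$ is psc. Its boundary value is the Berger metric $\beta_\delta=g_0\oplus_\omega\delta^2g_{S^1}$. The metrics $\beta_\lambda$, $0<\lambda\leq1$, are psc, and $\beta_1=g_{S^3}$. Complex conjugation preserves $\ell$ and each $\beta_\lambda$.

\section{Stabilizing the four-dimensional factor}\label{sec:stab}

\subsection{Trivial circles}
Call a surgery datum $S^1\times D^{m-1}\to Y^m$ \emph{trivial} if it is isotopic to the standard one in a chart. The standard one is the tubular neighbourhood of $S^1\subset\bR^2\subset\bR^m$, framed by the radial vector and constant vectors. If $Y$ is connected, two trivial data differ by a diffeomorphism of $Y$ and an element of $O(m-1)$. The next lemma is a form of Walsh's result on cancelling surgeries \cite{Walsh}. We include a proof because we need it for spaces of metrics and for $m=5$.

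\begin{lem}\label{lem:circle}
If $Y^m$ is closed and connected, $m\geq5$, and $\varphi$ is trivial, then $\cS_\varphi$ is a weak equivalence.
\end{lem}

\begin{proof}
Embed $S^2\times D^{m-2}$ in $Y$. Build $B=D^3$ from its boundary by attaching a $2$-handle along a small circle, followed by two $3$-handles. The resulting chain $H$ consists of a trivial surgery, which we may take to be $\varphi$, and two surgeries of index $3$.

Put $a=g_{S^2}\oplus g_\tor^{m-2}$ and $a'=g_\tor^3\oplus g_{S^{m-3}}$. Proposition \ref{prop:key}(2) and Lemma \ref{lem:formal}(1) give $\cS_H\circ\mu_a\simeq\mu_{a'}$. Both gluing maps are weak equivalences by Theorem \ref{thm:chernysh}(2), and so are the two surgery maps of index $3$. Hence so is $\cS_\varphi$.
\end{proof}

\subsection{The stabilization equivalence}
Let $P$ be one of the two $S^2$-bundles over $S^2$, and let $z_P\in\pi_0(\Riem^+(P))$ be the class of the connection metrics with small round fibres. Apply Proposition \ref{prop:key}(1) to $B=S^2$ with two handles. It shows that $z_P$ arises from the round $S^4$ by one surgery $\varphi:S^1\times D^3\to S^4$. We may assume that $\varphi$ lies in the interior of a hemisphere $D^4$. Put $P^\circ=(D^4)_\varphi$, so that $P=P^\circ\cup D^4$, and choose a metric $p$ on $P^\circ$ with $g_\tor^4\xrightarrow{\varphi}p$. Then
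\begin{equation}\label{eq:p}
[p\cup g_\tor^4]=z_P.
\end{equation}
By Theorem \ref{thm:chernysh}(2), this determines $p$ up to isotopy relative to the boundary.

Let $M=M^\circ\cup D^4$ be a closed connected $4$-manifold, and let $N$ be closed and connected of dimension $n\geq1$. Choose a metric $g_N$, scaled up so far that the finitely many psc metrics and isotopies on $4$-manifolds used below remain psc after adding $g_N$. Gluing in $g_\tor^4\oplus g_N$ and $p\oplus g_N$ gives maps
\begin{equation}\label{eq:stab}
\Riem^+(M\times N)\xleftarrow{\ \iota\ }\Riem^+(M^\circ\times N)_{g_{S^3}\oplus g_N}\xrightarrow{\ \jmath_p\ }\Riem^+((M\sharp P)\times N).
\end{equation}
Both are $\Diff(M,D)$-equivariant, and $\iota$ is a weak equivalence by Theorem \ref{thm:chernysh}(2).

\begin{prop}\label{prop:stab}
Assume that $P=S^2\times S^2$, or that $M$ is $1$-connected and not spin. Then $\jmath_p$ is a weak equivalence.
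\end{prop}

\begin{proof}
By the choice of $p$, there is a metric $c$ on the complement of $\varphi$ in $D^4$ with
\[
g_\tor^4\sim c\cup(g_{S^1}\oplus g_\tor^3),\qquad p\sim c\cup(g_\tor^2\oplus g_{S^2}).
\]
Apply Proposition \ref{prop:key}(2) with $B=D^2\times N$, $g_B=g_\tor^2\oplus g_N$ and $\tau=g_\tor^3$. Together with Lemma \ref{lem:formal}(1), this gives $\cS_H\circ\iota\simeq\jmath_p$. We are free to choose the handle decomposition of $B$, and we take the product of $D^2$ with a decomposition of $N$ that has a single $0$-handle. Then the first surgery of $H$ has index $2$. All the others have index at least $3$, and so they induce weak equivalences.

The first surgery datum is the product of $\varphi:S^1\times D^3\to M$ with a disc in $N$. If $P=S^2\times S^2$, then $\varphi$ is trivial. Otherwise, $\varphi$ differs from a trivial datum by the nonzero element of $\pi_1(\SO(3))$. In a $1$-connected non-spin $4$-manifold these two data are isotopic, by sweeping the circle across a $2$-sphere on which $w_2\neq0$ \cite{Wall}, \cite[\S5.2]{GS}. In both cases, the first surgery datum is therefore trivial in $M\times N$. Since $\dim(M\times N)\geq5$, Lemma \ref{lem:circle} applies.
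\end{proof}

\begin{lem}\label{lem:conjugate}
In the situation of Proposition \ref{prop:stab}, let $f\in\Diff(M,D)$, and let $\rho\in\Diff(P,D)$ satisfy $\rho^*z_P=z_P$. If $((f\sharp\rho)\times\id_N)^*$ is homotopic to the identity, then so is $(f\times\id_N)^*$.
\end{lem}

\begin{proof}
The metric $\rho^*p$ also satisfies \eqref{eq:p}, so $\rho^*p\sim p$. Therefore
\[
((f\sharp\rho)\times\id_N)^*\circ\jmath_p=\jmath_{\rho^*p}\circ(f\times\id_N)^*\simeq\jmath_p\circ(f\times\id_N)^*.
\]
Hence the zig-zag \eqref{eq:stab} of weak equivalences conjugates the two maps in question.
\end{proof}

\subsection{Symmetries of the summand}

\begin{lem}\label{lem:symmetries}\leavevmode
\begin{enumerate}
\item For $P=S^2\times S^2$, each of the four components of $\mathrm{Aut}(I_P)=O(1,1)$ contains $H^2(\rho;\bR)$ for some $\rho\in\Diff^+(P)$ with $\rho^*z_P=z_P$.
\item For the nontrivial bundle $P$, there is $\rho\in\Diff^+(P)$ with $\rho^*z_P=z_P$ which acts on $H^2(P;\bZ)=\bZ^2$ as $\mathrm{diag}(-1,1)$.
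\end{enumerate}
\end{lem}

\begin{proof}
(1) The class $z_P$ contains $g_{S^2}\oplus g_{S^2}$. Use the group of isometries generated by the flip and by the product of two reflections.

(2) Write $P=L\cup_{S^3}L$ as the double of the Hopf disc bundle. With $\ell$ as in \eqref{eq:ell}, the metric $\ell\cup\ell$ is a connection metric with fibre $\delta^2(g_\tor^2\cup g_\tor^2)$. Deform the fibre to a round sphere through rotationally symmetric metrics with concave warping function. By \eqref{eq:oneill}, $[\ell\cup\ell]=z_P$ if $\delta$ is small.

Lift the path $\beta_\lambda$, $\delta\leq\lambda\leq1$, to a path $\ell_\lambda$ in $\Riem^+(L)$ starting at $\ell$. Doubling this path shows that $[\ell_1\cup\ell_1]=z_P$. Let $\kappa:L\to L$ be complex conjugation. Then $\kappa^*\ell_\lambda$ is another lift with the same starting point, so $\kappa^*\ell_1\sim\ell_1$ by Theorem \ref{thm:chernysh}(1).

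On $S^3\subset\mathbb C^2$, the map $\kappa$ is an element of $\SO(4)$. So $\kappa$ is isotopic to a diffeomorphism $\kappa'$ which is the identity near $\partial L$, through diffeomorphisms of the form $R\times\id$ near $\partial L$, with $R\in\SO(4)$. These preserve the round boundary value of $\ell_1$. Therefore $\kappa'^*\ell_1\sim\kappa^*\ell_1\sim\ell_1$, and $\rho=\kappa'\cup\id_L$ fixes $z_P$. It acts by $-1$ on the first summand of $H^2(P)=H^2(L,\partial L)\oplus H^2(L,\partial L)$ and by $+1$ on the second.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:D}}\label{sec:proofA}

For an orientation-preserving diffeomorphism $f$ of a $1$-connected $4$-manifold, put
\[
w(f):=\dim\ker(H^2(f;\bR)-1)+\dim\ker(H^2(f;\mathbb F_2)-1)\pmod2.
\]
By \cite[\S4.1]{Ebert}, $w(f)$ is the class $[T(f)]\in\Omega_5^\SO\cong\bZ/2$. Let $\delta_\pm(f)\in\{\pm1\}$ be the signs by which $H^2(f;\bR)$ acts on the orientations of maximal positive and negative definite subspaces. Then $H^2(f;\bR)$ lies in the identity component of $\mathrm{Aut}(I_M)$ exactly when $\delta_+(f)=\delta_-(f)=1$. Under connected sum, $w$ is additive and $\delta_\pm$ are multiplicative.

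\begin{proof}[Proof of Theorem \ref{thm:A}]
Every orientation-preserving diffeomorphism of a connected manifold is isotopic to one that is the identity near a given disc. We make such isotopies whenever we form a connected sum.

Suppose first that $w(f)=1$. Then $M$ is not spin, since otherwise $T(f)$ would be spin and so $w_2w_3(T(f))=0$. Let $P$ and $\rho$ be as in Lemma \ref{lem:symmetries}(2). We have $w(\rho)=1+2=1\in\bZ/2$, so $w(f\sharp\rho)=0$. By Lemma \ref{lem:conjugate}, we may replace $(M,f)$ by $(M\sharp P,f\sharp\rho)$. Thus we may assume that $w(f)=0$.

By Lemma \ref{lem:symmetries}(1), there is $\rho\in\Diff^+(S^2\times S^2)$ which fixes $z_{S^2\times S^2}$ and has $\delta_\pm(\rho)=\delta_\pm(f)$. Since $S^2\times S^2$ is spin, $w(\rho)=0$. So $f\sharp\rho$ satisfies conditions (a) and (b) of Theorem \ref{thm:ebert}, and $((f\sharp\rho)\times\id_N)^*$ is homotopic to the identity. A second application of Lemma \ref{lem:conjugate} finishes the proof.
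\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose that $x$ maps to zero in $\pi_j(\Diff(M_k))$, where $M_k=M\sharp k(S^2\times S^2)$. Apply Proposition \ref{prop:stab} $k$ times, placing each new disc in the summand added last. We obtain a zig-zag of $\Diff(M,D)$-equivariant weak equivalences from $\Riem^+(M\times N)$ to $\Riem^+(M_k\times N)$. The property that every orbit map annihilates $x$ is invariant under such zig-zags. It holds for $\Riem^+(M_k\times N)$, because there the action factors through $\Diff(M_k)$.
\end{proof}

\section{The diffeomorphism action in high dimensions}\label{sec:high}

\subsection{Frenck's theorem}
Let $\theta:\cB\to BO$ be a $2$-coconnected fibration. We use the following result; see \cite[Theorem 3.6 and Corollary 3.32]{Frenck} and the summary in \cite[\S2]{FrenckH}.

\begin{thm}[Frenck]\label{thm:frenck}
Let $Y_0$ and $Y$ be closed $\theta$-manifolds of dimension $m\geq6$ such that $Y\to\cB$ is $2$-connected. Every $\theta$-cobordism $W:Y_0\leadsto Y$ is $\theta$-cobordant, relative to its boundary, to the trace of a chain $H$. The homotopy class $\cS(W):=[\cS_H]$ only depends on the relative cobordism class of $W$. The formula $F(X):=\cS((Y\times[0,1])\amalg X)$ defines a homomorphism
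\[
F:\Omega_{m+1}^\theta\to\pi_0(\hAut(\Riem^+(Y))),
\]
and $F(T(f))=[f^*]$ for each $\theta$-diffeomorphism $f$ of $Y$.
\end{thm}

Our task is to find many classes in the kernel of $F$. The next notion is modelled on the admissible splittings of \cite{EW}.

\begin{defn}
A closed manifold $X$ is \emph{balanced} if $X=X_0\cup_ZX_1$, where $X_0$ and $X_1$ are the traces of chains $H_0$ and $H_1$ from $\emptyset$ to $Z$ which produce the same element of $\pi_0(\Riem^+(Z))$.
\end{defn}

\begin{lem}\label{lem:balanced}
If $X^{m+1}$ is balanced, then $F(X)=\id$ for every $\theta$-structure on $X$.
\end{lem}

\begin{proof}
Let $z\in\Riem^+(Z)$ represent the common class. Represent the $\theta$-cobordism $(Y\times[0,1])\amalg X_1:Y\amalg Z\leadsto Y$ by the trace of a chain $H$. The chain $H_0$, performed away from $Y$ and followed by $H$, represents $(Y\times[0,1])\amalg X$. Hence $F(X)$ is the map $g\mapsto\cS_H(g\amalg z)$.

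If we use $H_1$ instead of $H_0$, we get the same map, and $X$ is replaced by the double of $X_1$. We give the double the $\theta$-structure that it has as the boundary of $X_1\times[0,1]$. Then it is nullbordant, so the map is homotopic to the identity.
\end{proof}

\subsection{Three sources of balanced manifolds}
In the first, we only use that the fibre has a psc metric, and we split the base.

\begin{lem}\label{lem:bigbase}
Let $X\to V$ be a bundle whose compact structure group acts isometrically on a closed psc manifold $(Q,g_Q)$. If $V$ is closed and $\dim(V)\geq5$, then $X$ is balanced.
\end{lem}

\begin{proof}
For a closed hypersurface $K\subset V$, let $z(K)$ be the isotopy class of the psc metric $g_K\oplus_\omega\delta^2g_Q$ on $X|_K$, for small $\delta$. By \eqref{eq:oneill}, it depends neither on $\omega$ nor on the metric $g_K$, on which there is no curvature condition.

Let $K'$ arise from $K$ by passing a handle $D^k\times D^q\subset V$ with $q\geq3$. Trivialize the principal bundle over the handle, and take $\omega$ to be trivial there. Choose
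\[
g_K=c\cup(g_{S^{k-1}}\oplus g_\tor^q),\qquad g_{K'}=c\cup(g_\tor^k\oplus g_{S^{q-1}}).
\]
Apply Proposition \ref{prop:key}(2) with $B=D^k\times Q$ and $g_B=g_\tor^k\oplus\delta^2g_Q$. We obtain a chain which takes $z(K)$ to $z(K')$, and whose trace is the part of $X$ between the two levels.

Now choose a handle decomposition of $V$, ordered by index. Let $V_0$ consist of the handles of index at most $2$, and let $V_1$ consist of the remaining ones, turned upside down. Since $\dim(V)\geq5$, all handles of $V_0$ and $V_1$ have coindex at least $3$. So $X|_{V_0}$ and $X|_{V_1}$ are traces of chains, both of which produce $z(\partial V_0)$.
\end{proof}

In the second, we split the fibre, as in \cite[Theorem 3.1]{EW}. Let $(\bK,a,b)$ be $(\mathbb H,2,1)$ or $(\mathbb C,3,2)$, so that $\bK\mathbb P^{a+b-1}$ is $\hp^2$ or $\cp^4$. For unit vectors $(z,w)\in\bK^a\times\bK^b$, put $h[z:w]=|z|^2$.

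\begin{lem}\label{lem:projective}
Let $X\to V$ be a bundle with fibre $\hp^2$ or $\cp^4$ over a closed manifold. If the structure group is compact and preserves $h$ and the Fubini--Study metric, then $X$ is balanced.
\end{lem}

\begin{proof}
For $0<t<1$, the level $h^{-1}(t)$ in the fibre is the base of a Riemannian submersion from a product of round spheres of radii $\sqrt t$ and $\sqrt{1-t}$. By O'Neill's formula, it has nonnegative sectional curvature. Since $a\geq2$, there is a horizontal plane tangent to the first sphere, and its curvature is $1/t>1$. So all these levels have $\scal\geq2$.

Give $X$ the metric $G=g_V\oplus_\omega\delta^2g_{FS}$. The function $h$ is defined on $X$, and its regular levels carry connection metrics. Their terms $|A|^2$ in \eqref{eq:oneill} are restrictions of the corresponding function on $X$, so they are bounded independently of $t$. For small $\delta$, all regular levels are therefore psc.

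The function $h$ is Morse--Bott, with critical manifolds $h^{-1}(0)$ and $h^{-1}(1)$ of codimension at least $4$. Hence $X_0=\{h\leq\frac12\}$ is a disc bundle on which $h=|v|^2$. By Proposition \ref{prop:key}(1), it is the trace of a chain which produces the induced metric on $h^{-1}(\epsilon^2)$. Moving through the levels, we see that this is isotopic to the induced metric on $h^{-1}(\frac12)$. The same argument applies to $X_1=\{h\geq\frac12\}$.
\end{proof}

\begin{lem}\label{lem:cp2cp2}
The manifold $\cp^2\times\cp^2$ is balanced.
\end{lem}

\begin{proof}
Write $\cp^2=D^4\cup_{S^3}L$, and put
\[
X_0=(\cp^2\times D^4)\cup(D^4\times L),\qquad X_1=L\times L.
\]
The common boundary is $Z=(L\times S^3)\cup(S^3\times L)$. Let $\ell$ and $\beta=\beta_\delta$ be as in \eqref{eq:ell}. Lifting the path of Berger metrics gives a cap $\tau$ on $D^4$ with boundary value $\beta$.

We apply Proposition \ref{prop:key}(2) twice, with this cap. First take $B=\cp^2$ and $g_B=\tau\cup\ell$. The chain with trace $\cp^2\times D^4$ produces $(\tau\cup\ell)\oplus\beta$ on $\cp^2\times S^3$. Then take $B=L$ in the second factor and $g_B=\ell$. This replaces $\tau\oplus\beta$ on $D^4\times S^3$ by $\beta\oplus\ell$ on $S^3\times L$. So $X_0$ is the trace of a chain which produces
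\[
z_0=(\ell\oplus\beta)\cup(\beta\oplus\ell).
\]

On the other hand, $X_1$ is a disc bundle of rank $4$ over $S^2\times S^2$, with structure group $T^2$. By Proposition \ref{prop:key}(1), it is the trace of a chain which produces the connection metric $z_1$ with small round fibres. The metric $z_0$ is a connection metric on the same sphere bundle. Its base is $g_0\oplus g_0$, and its fibre is $\delta^2\gamma$, where $\gamma=(g_\tor^2\oplus g_{S^1})\cup(g_{S^1}\oplus g_\tor^2)$.

Both $\gamma$ and a round metric of suitable radius can be written, on the same interval, as
\[
ds^2+u(s)^2d\theta_1^2+w(s)^2d\theta_2^2,
\]
with $u$ and $w$ concave, $u'\geq0$ and $w'\leq0$. Such a metric has
\[
\scal=-2\Big(\frac{u''}{u}+\frac{w''}{w}+\frac{u'w'}{uw}\Big)\geq0.
\]
Linear interpolation of $u$ and $w$ thus gives a path of $T^2$-invariant metrics with $\scal\geq0$ from $\gamma$ to a round metric. The base is psc, so \eqref{eq:oneill} shows that $z_0$ and $z_1$ are isotopic for small $\delta$.
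\end{proof}

\subsection{Proof of Theorem \ref{thm:B} and Corollary \ref{cor:C}}
We need the following facts about cobordism groups.
\begin{enumerate}
\item[(i)] Each class in the kernel of $\alpha:\Omega_*^\Spin\to\KO_*$ is represented by the total space of an $\hp^2$-bundle with structure group $P\mathrm{Sp}(3)$ over a closed manifold. This is due to Stolz \cite{Stolz} at the prime $2$, and to Kreck--Stolz \cite{KS} at odd primes.
\item[(ii)] Each class of positive degree in $\Omega_*^\SO$ is represented by the total space of a $\cp^2$-bundle with structure group $PU(3)\rtimes\bZ/2$ over a closed manifold (F\"uhring \cite[Theorem 1.1]{Fuhring}).
\item[(iii)] $\Omega_6^\SO=\Omega_7^\SO=0$, and $\Omega_8^\SO$ is generated by $\cp^4$ and $\cp^2\times\cp^2$ \cite{Thom}.
\end{enumerate}
In (i) and (ii), the structure group preserves the Fubini--Study metric.

\begin{proof}[Proof of Theorem \ref{thm:B}]
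Let $\cB_0=B\Spin$ if $M$ is spin, and $\cB_0=B\SO$ otherwise. Then $M\to\cB_0$ is $2$-connected. Adding the stable tangent bundle of $N$ gives a map $\cB_0\times N\to BO$. Factor it as a $2$-connected map $\cB_0\times N\to\cB$, followed by a $2$-coconnected fibration $\theta:\cB\to BO$.

Then $Y=M\times N$ has a $2$-connected $\theta$-structure, and multiplication by $N$ is a homomorphism $\Omega_{d+1}^{\cB_0}\to\Omega_{d+n+1}^\theta$. A $\cB_0$-structure on $T(f)$ extending that of $M$ makes $f\times\id_N$ into a $\theta$-diffeomorphism, with mapping torus $T(f)\times N$. By Theorem \ref{thm:frenck} and Lemma \ref{lem:balanced}, it is enough to write $[T(f)]$ as an integral combination of classes $[X]$ for which $X\times N$ is balanced. Note that if $X$ is a bundle over $V$, then $X\times N$ is a bundle over $V\times N$ with the same fibre and structure group.

Let $M$ be spin. By (i), $[T(f)]$ is represented by an $\hp^2$-bundle $X\to V$. If $\dim(V)\geq5$, Lemma \ref{lem:bigbase} applies. If $\dim(V)\leq4$, the bundle has a section, since $\hp^2$ is $3$-connected. The structure group then reduces to the stabilizer $P(\mathrm{Sp}(2)\times\mathrm{Sp}(1))$ of a point. This group preserves $h$, so Lemma \ref{lem:projective} applies.

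Let $M$ be non-spin. If $d\geq8$, then by (ii), $[T(f)]$ is represented by a $\cp^2$-bundle over a base of dimension $d-3\geq5$, and Lemma \ref{lem:bigbase} applies. If $d=5$ or $6$, then $[T(f)]=0$ by (iii). If $d=7$, it suffices to consider the two generators in (iii). The manifold $\cp^4\times N$ is balanced by Lemma \ref{lem:projective}. The manifold $\cp^2\times\cp^2\times N$ is balanced by Lemma \ref{lem:bigbase} if $n\geq1$, and by Lemma \ref{lem:cp2cp2} if $n=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Since $\Riem^+(M)\neq\emptyset$, (1) implies (2). A path from $g$ to $f^*g$ gives a fibrewise psc metric on $T(f)$, and stretching the base circle gives a psc metric on the total space. So (2) implies (3). By the Lichnerowicz--Hitchin theorem \cite{Hitchin}, (3) implies (4), for both spin structures. Finally, (4) implies (1) by Theorem \ref{thm:B} with $n=0$.

In the spin case, the group of isotopy classes of spin diffeomorphisms surjects onto $\pi_0(\Diff^+(M))$. We have just shown that its action on $\Riem^+(M)$ up to homotopy has the same kernel as the homomorphism $f\mapsto\alpha(T(f))\in\KO_{d+1}$. This proves the last statement.
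\end{proof}

\end{document}
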